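\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\pdeg}{pdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\title[$RO(G)$-graded cohomology and Hilbert's tenth problem]
{On $RO(G)$-graded equivariant ordinary cohomology and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $RO(G)$-graded coefficients of ordinary mod $p$ cohomology, for
$G=(\Z/p)^n$, count the integer solutions of arbitrary polynomial equations. As a
result, for every prime $p$ (including $2$) and a suitable fixed $n$, computing
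their ranks is $\#P$-hard, and it is undecidable whether the ranks agree along two
parallel rays in $RO(G)$.
\end{abstract}

\maketitle

\section{Introduction}

A calculation in a cohomology theory usually begins with the cohomology of a point.
For the ordinary equivariant cohomology of Bredon \cite{bredon}, this step is
trivial as long as the grading is by integers. Lewis, May and McClure \cite{lmm}
extended the grading to the real representation ring $RO(G)$, and the cohomology of
a point then became a problem in its own right. For $G=\Z/2$ it was solved by Stong
(see \cite{lewis}). The answer for constant coefficients is a basic tool in
Real-oriented homotopy theory \cite{hk}, and calculations of the same kind for
$\Z/8$ enter the solution of the Kervaire invariant problem by Hill, Hopkins and
Ravenel \cite{hhr}. Much work has since gone into particular families of groups;
see, for instance, Dugger and Hazel \cite{dh} for cyclic groups and Lu \cite{lu} for
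$Q_8$.

\vspace{3mm}

Groups of unbounded rank were first treated by Holler and Kriz \cite{hol}, who
studied $G=(\Z/2)^n$ with coefficients in $\Z/2$, and later turned to odd primes
\cite{holp}. They found a closed formula for the Poincar\'e series of the homology
of every representation sphere. Hausmann and Schwede \cite{hs} gave a presentation
of the corresponding ring, which also controls the geometry of permutation modules
of Balmer and Gallauer \cite{bg}. For virtual representations, explicit answers are
available in rank two \cite{hol,eb,gk}. In general, \cite{hol} offers a description
as the homology of a chain complex. Since $RO((\Z/2)^n)$ is so simple, one could
hope that this description would eventually be replaced by a formula.

\vspace{3mm}

The aim of this paper is to show that this hope cannot be realized, because the
coefficients are as complicated as the arithmetic of the integers. Write $\beta(V)$
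for the rank of the mod $p$ cohomology of a point in dimension $V\in RO(G)$. Given
any polynomial equation with integer parameters $a$, we construct a group
$G=(\Z/p)^n$, elements $U,W\in RO(G)$, and an element $V(a)\in RO(G)$ depending
affine-linearly on $a$, such that
$$\beta(V(a)+bW)-\beta(V(a)+U+bW)$$
is \emph{exactly} the number of integer solutions of height at most $b$ (Theorem
\ref{tmain}). The group depends only on $p$ and on the polynomial.

\vspace{3mm}

Three consequences hold for one fixed group. The function $\beta$ is $\#P$-hard, so
no formula for it can be evaluated in polynomial time unless $P=NP$. No algorithm
decides whether $\beta$ takes the same values along two given parallel rays
(Theorem \ref{thard}). Finally, there is a ray along which the generating series of
$\beta$ has the unit circle as a natural boundary (Corollary \ref{cray}). The
coefficients of course remain computable one dimension at a time, from cellular
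chains.

\vspace{3mm}

The proof has three steps. The first uses isotropy separation, as does \cite{hol},
but only in dimensions where almost all subgroups are invisible for reasons of
connectivity. What is left there is an interpolation problem for the ring $H^*(BG)$
at finitely many rational points. The second step deals with the scarcity of such
points, which is severe for $p=2$. Using the additive polynomials $y^p-x^{p-1}y$, we
show that rational points suffice to impose an arbitrary Newton polytope on a
Laurent polynomial, together with divisibility conditions by binomials along its
faces. In the third step, we use such conditions to describe line bundles on a
rational elliptic surface. The classes of its sections lie on a parabola, and this
supplies the operation of squaring an integer.

\vspace{3mm}

Several of these ideas have precedents. Anick encoded Diophantine equations in the
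Poincar\'e series of loop spaces \cite{anick1}, and proved that computing rational
homotopy groups is $\#P$-hard \cite{anick2}. Our results are of the same type,
although the space here is a point, and the methods are unrelated. The use of
rational surfaces with infinitely many exceptional curves goes back to Nagata
\cite{nagata}, and was carried out over finite fields by Totaro \cite{totaro}.
Castravet and Tevelev \cite{ct} passed from blow-ups along linear subspaces to
blow-ups of toric surfaces, which is the spirit of our second step. Our surface is
the one attached to the Somos-4 recurrence (see \cite{hone}). The reduction from
subset sums to quadratic congruences follows Manders and Adleman \cite{ma}.

\vspace{3mm}

The paper is arranged as follows. Section \ref{s2} fixes notation. Sections
\ref{s3}, \ref{s4} and \ref{s5} contain the three steps just described. In Section
\ref{s6} we deduce the statements on complexity and undecidability, and in Section
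\ref{s7} we look at the simplest example. Each theorem is stated in the section
which introduces its notation.

\section{Conventions and notation}\label{s2}

We fix a prime $p$, and put $k=\Z/p$. Let $\gamma=1$ if $p=2$, and $\gamma=2$ if $p$
is odd. Let $G=(\Z/p)^n$, written additively, and $G^*=\Hom(G,k)$. We denote by $H$
the Eilenberg--Mac Lane $G$-spectrum of the constant Mackey functor $\Z/p$, and put
$$\beta(V)=\dim_k H^V_G(*)=\dim_k\pi_0^G\Sigma^VH,\qquad V\in RO(G).$$
Thus $\pi_j^G\Sigma^VH$ has dimension $\beta(V-j)$. A map $\Z^e\to RO(G)$ is
\emph{affine} if it is a homomorphism plus a constant. For $c\in\Z^e$, we write $|c|$
for the largest absolute value of a coordinate.

For $\alpha\in G^*$, let $L_\alpha$ be the real representation of dimension $\gamma$
on which $g$ acts by $e^{2\pi i\alpha(g)/p}$, and put $[\alpha]=\gamma-L_\alpha$.
These elements generate the subgroup of virtual representations of dimension $0$.
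For $V$ in this subgroup and $A\subseteq G$, put $\delta_V(A)=\dim V^A$. Then
$\delta_{[\alpha]}(A)$ is $\gamma$ if $\alpha|A\neq0$, and is $0$ otherwise. If $A$
has rank $a\geq1$ and $\alpha|A\neq0$, then $\alpha$ is non-zero on exactly
$p^{a-1}$ subgroups of $A$ of order $p$. This gives Borel's formula
\begin{equation}\label{eborel}
p^{a-1}\delta_V(A)=\sum_{C\subseteq A,\;|C|=p}\delta_V(C).
\end{equation}

For a family $\cF$ of subgroups, we have the cofibration sequence
$E\cF_+\to S^0\to\widetilde{E\cF}$. The family of all subgroups of $A$ is denoted by
$\cF(A)$. We use two standard facts about a $G$-spectrum $E$ (see \cite{lms,gm}).
First, the Adams isomorphism gives
$$(E\cF(A)_+\wedge E)^G\simeq(E^A)_{hG/A}.$$
Second, if the geometric fixed points $\Phi^AE$ have no homotopy below dimension $c$
for any $A$, then the same is true of $E^G$. Note that
$\Phi^A\Sigma^VH=\Sigma^{\dim V^A}\Phi^AH$ has no homotopy below dimension
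$\dim V^A$.

All non-equivariant homology and cohomology has coefficients in $k$. For $p=2$, the
ring $H^*(BG)$ is the polynomial ring on $G^*$. For $p$ odd, it is the ring of
polynomial differential forms, where $x\in G^*$ has dimension $2$ and $dx$ has
dimension $1$. In both cases, $H^\tau(BG)$ has rank
$$r(\tau)=\binom{\tau+n-1}{n-1}\quad\text{for }\tau\geq0,\qquad
r(\tau)=0\quad\text{for }\tau<0.$$

Let $0\neq g\in G$, let $C=\langle g\rangle$, and choose a splitting $G=C\times G'$.
For $\omega\in H^*(BG)$, let $\deg_g\omega=\deg_C\omega$ be the largest $i$ such that
$\omega$ has a non-zero component in $H^i(BC)\otimes H^*(BG')$, with
$\deg_g0=-\infty$. For a polynomial $f$ on $G$, let $\pdeg_gf$ be the degree in $s$
of $f(v+sg)$; for a form, take the maximum over its coefficients. Denote contraction
with $g$ by $\iota_g$. In coordinates adapted to the splitting, we see that
\begin{equation}\label{edeg}
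\deg_g\omega=
\begin{cases}
\pdeg_g\omega&\text{if }p=2,\\
\max(2\pdeg_g\omega,\;2\pdeg_g(\iota_g\omega)+1)&\text{if $p$ is odd.}
\end{cases}
\end{equation}
In particular, $\deg_g$ does not depend on $G'$. If $f$ is homogeneous of degree
$\tau$, then $\tau-\pdeg_gf$ is the multiplicity of $f$ at the point $g$.

\section{The coefficients as an interpolation problem}\label{s3}

Let $G_0$ be an elementary abelian $p$-group, and let $Q_1,\dots,Q_I$ be non-zero
elements of $G_0$, not necessarily distinct, with $I\geq1$. For $d=(d_1,\dots,d_I)$,
put
$$\cK_\tau(d)=\{\omega\in H^\tau(BG_0)\mid\deg_{Q_i}\omega\leq d_i
\text{ for all }i\}.$$

\begin{theorem}\label{tint}
Let $G=G_0\times(\Z/p)^I$. There exist $U_0,\dots,U_I,Z\in RO(G)$ with the following
property. For all even integers $d_i\geq0$ and all $t\geq0$, the element
$$V=U_0+\sum_{i=1}^I\frac{d_i}{2}U_i+(t+3)Z-(t+1)$$
satisfies
$$\beta(V)=\dim\cK_t(d)+\dim\cK_{t+1}(d)+\sum_{i=1}^Ir(t-d_i-1)+I\,r(t-1)-r(t).$$
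\end{theorem}

We begin with two lemmas, in which $G$ is any elementary abelian $p$-group,
$V\in RO(G)$ has dimension $0$, and $E=\Sigma^VH$. The underlying spectrum of $E$
has only one homotopy group, namely $k$ in dimension $0$, and the $p$-group $G$ acts
trivially on it. Therefore $EG_+\wedge E\simeq EG_+\wedge H$. We fix such an
equivalence, and thereby identify the homotopy of $T=(EG_+\wedge E)^G$ with
$H_*(BG)$.

\begin{lemma}\label{lone}
Let $C\subseteq G$ have order $p$, and assume that $\delta=\delta_V(C)\geq2$. Then
the map
$$T\to T_C=(E\cF(C)_+\wedge E)^G$$
is onto on homotopy groups. Its kernel $N_C\subseteq H_*(BG)$ is the annihilator of
$\{\omega\mid\deg_C\omega\leq\delta-2\}$, and has rank $r(\tau-\delta+1)$ in
dimension $\tau$.
\end{lemma}

\begin{proof}
As a $C$-spectrum, $E$ is equivalent to $\Sigma^{\delta-L}H$, where $L$ is an actual
representation of dimension $\delta$ with $L^C=0$. This is clear for $p=2$. For $p$
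odd, the spheres of any two non-trivial irreducible representations of $C$ are
related by a power map, which has degree prime to $p$ and is the identity on fixed
points, and so is an equivalence after smashing with $H$. Thus
$$\pi_iE^C=\widetilde H^{\delta-i}(S^L/C).$$
The space $S^L/C$ is the unreduced suspension of the connected space $S(L)/C$, so
this group is $0$ for $i>\delta-2$. On the other hand, the cofiber of
\begin{equation}\label{etrunc}
(EG_+\wedge E)^C\to E^C
\end{equation}
is $\Phi^CE$, which has no homotopy below dimension $\delta$. It follows that
\eqref{etrunc} is the Postnikov truncation to dimensions $\leq\delta-2$.

Write $G=C\times G'$. The map $T\to T_C$ is obtained from \eqref{etrunc} by taking
homotopy $G'$-orbits. As a spectrum with $G'$-action, the source of \eqref{etrunc}
is $Hk\wedge BC_+$ with the trivial action, and Postnikov truncation is functorial.
Hence the map on homotopy groups is the projection
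$$H_*(BC)\otimes H_*(BG')\to H_{\leq\delta-2}(BC)\otimes H_*(BG').$$
All the assertions follow.
\end{proof}

\begin{lemma}\label{lmany}
Let $S$ be a non-empty set of subgroups of order $p$, with $\delta_V(C)\geq2$ for
$C\in S$. Let $t\geq0$, and assume that $\delta_V(A)\geq t+3$ for every non-zero
subgroup $A\notin S$. Let $h_\tau$ be the rank of
$$\{\omega\in H^\tau(BG)\mid\deg_C\omega\leq\delta_V(C)-2\text{ for all }C\in S\}.$$
Then
$$\dim\pi^G_{t+1}E=h_t+h_{t+1}+\sum_{C\in S}r(t-\delta_V(C)+1)-r(t).$$
\end{lemma}

\begin{proof}
Consider the family $\cF=S\cup\{0\}$. The geometric fixed points of
$\widetilde{E\cF}\wedge E$ vanish at the members of $\cF$, and have no homotopy
below dimension $t+3$ at all other subgroups. Therefore
$$\pi^G_{t+1}E=\pi_{t+1}T_\cF,\qquad\text{where }T_\cF=(E\cF_+\wedge E)^G.$$
By inspection of fixed points, $E\cF$ is the homotopy pushout of the maps
$EG\to E\cF(C)$, $C\in S$. So the cofiber of $T\to T_\cF$ is the wedge of the
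cofibers of the maps $T\to T_C$. By Lemma \ref{lone}, the connecting map in the
resulting long exact sequence is the sum of the inclusions,
$$\partial_\tau:\bigoplus_{C\in S}(N_C)_\tau\to H_\tau(BG),$$
and its cokernel has rank $h_\tau$. We obtain a short exact sequence
$$0\to\operatorname{Coker}\partial_{t+1}\to\pi_{t+1}T_\cF\to
\operatorname{Ker}\partial_t\to0.$$
Finally, the rank of $\operatorname{Ker}\partial_t$ is
$\sum_C\dim(N_C)_t-r(t)+h_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tint}]
Let $z_1,\dots,z_I$ be the standard basis of $(\Z/p)^I$, and let $\zeta_i\in G^*$ be
the dual coordinates, vanishing on $G_0$. Put $\zeta=\sum\zeta_i$. Let $S$ consist
of the $2I$ subgroups
$$C_i=\langle Q_i+z_i\rangle,\qquad C_i'=\langle z_i\rangle.$$
Choose $\ell_i\in G_0^*\subset G^*$ with $\ell_i(Q_i)=1$, and put
$$U_0=\frac2\gamma[\zeta],\qquad U_i=[\zeta_i]+[\ell_i]-[\zeta_i+\ell_i],\qquad
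Z=\sum_{C\notin S}\bigl(p\,\R[G/C]-\R[G]\bigr),$$
where the last sum is over subgroups of order $p$. All of these have dimension $0$,
and their functions $\delta$ are non-negative on subgroups of order $p$. The
function $\delta_{U_0}$ is $2$ on all of $S$. For $i\geq1$, the function
$\delta_{U_i}$ is $2$ on $C_i$, and is $0$ on the other members of $S$. The function
$\delta_Z$ is $0$ on $S$, and is $(p-1)p^{n-1}$ on the remaining subgroups of order
$p$.

Let $V'=V+(t+1)$, which has dimension $0$. Then $\delta_{V'}(C_i)=d_i+2$ and
$\delta_{V'}(C_i')=2$. Every non-zero subgroup $A\notin S$ contains a subgroup of
order $p$ which is not in $S$. Indeed, if $A$ has rank $\geq2$, then $A$ meets the
kernel of $\zeta$ non-trivially, while $\zeta$ is non-zero on each member of $S$. By
\eqref{eborel}, we get $\delta_{V'}(A)\geq t+3$, so Lemma \ref{lmany} applies to
$V'$.

The conditions $\deg_{C_i'}\omega\leq0$, $i=1,\dots,I$, say exactly that $\omega$
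lies in $H^*(BG_0)$. For such $\omega$, we have $\deg_{C_i}\omega=\deg_{Q_i}\omega$.
Hence $h_\tau=\dim\cK_\tau(d)$, and the formula follows.
\end{proof}

\section{Linear systems of Laurent polynomials}\label{s4}

Let $M$ be a free abelian group of finite rank, let $M^*=\Hom(M,\Z)$, and let $k[M]$
be the group algebra, with basis $\chi^\mu$, $\mu\in M$. Consider a pair
$(\lambda,\eta)$, where $\lambda\in M^*$, the element $\eta\in M$ is either zero or
primitive, and $\lambda(\eta)=0$. We associate with it a function $v$ on $k[M]$. If
$\eta=0$, then $v(f)$ is the minimum of $\lambda(\mu)$ over the monomials $\chi^\mu$
of $f$, and we call the pair \emph{monomial}. If $\eta\neq0$, we call the pair
\emph{binomial}. In that case, we write $f=\sum\chi^\mu f_\mu(\chi^\eta)$, where
$\mu$ runs through representatives of $M/\Z\eta$ and the $f_\mu$ are Laurent
polynomials in one variable, and put
$$v(f)=\min_\mu\bigl(\lambda(\mu)+\ord_1f_\mu\bigr).$$
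Here $\ord_1$ is the order of vanishing at $1$. In both cases, $v(0)=\infty$.

A \emph{system} on $M$ is a finite family of pairs $(\lambda_j,\eta_j)$, $j\in J$,
such that no non-zero $\mu\in M\otimes\R$ satisfies $\lambda_j(\mu)\geq0$ for all
the monomial pairs. For $c\in\Z^J$, the space
$$L(c)=\{f\in k[M]\mid v_j(f)\geq c_j\text{ for all }j\in J\}$$
is then finite-dimensional, since its exponents lie in a bounded polytope.

\begin{theorem}\label{tlaur}
For every system, there exist a group $G=(\Z/p)^n$, an integer $\kappa\geq1$, an
affine map $V:\Z^J\times\Z\to RO(G)$, and polynomials $\rho$, $\rho_j$ such that for
all $c\in\Z^J$ and $B\geq\kappa(|c|+1)$,
$$\beta(V(c,B))=\dim L(c)+\rho(B)+\sum_{j\in J}\rho_j(B,c_j).$$
Moreover, $\rho_j$ is the same polynomial for all the monomial pairs.
\end{theorem}

The first lemma shows that interpolation at rational points can single out the
binary forms of a given degree. On $(\Z/p)^3$, use coordinates $x,y,y'$, and put
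$$Y=y^p-x^{p-1}y,\qquad Y'=y'^p-x^{p-1}y'.$$
For $p=2$, let $\theta=1$. For $p$ odd, let $\theta=\iota_\xi(dx\,dy\,dy')$, where
$\xi=x\partial_x+y\partial_y+y'\partial_{y'}$ is the Euler field. For an integer
$e\geq0$, put
$$(d_e,t_e)=\begin{cases}(e,\;2e)&\text{if }p=2,\\
(2(p-1)e+2,\;2pe+4)&\text{if $p$ is odd.}\end{cases}$$

\begin{lemma}\label{lblock}
Consider the classes $\omega\in H^*(B(\Z/p)^3)$ which satisfy $\deg_Q\omega\leq d_e$
at all the $p^2$ points $Q$ with $x(Q)=1$. There are no such non-zero classes in
dimensions greater than $t_e$. Those of dimension $t_e$ are precisely the products
$g\theta$, where $g$ is a homogeneous polynomial of degree $e$ in $Y,Y'$.
\end{lemma}

\begin{proof}
Let $f$ be a homogeneous polynomial of degree $\tau$ in $x,y,y'$. Setting $x=1$, we
can write uniquely
\begin{equation}\label{eexp}
f=\sum_{a,b\geq0}Y^aY'^bf_{ab},
\end{equation}
where $f_{ab}$ has degree $<p$ in each of $y,y'$. Comparison of leading monomials
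shows that $\deg f_{ab}\leq\tau-p(a+b)$. At each of our points $Q$, the functions
$Y,Y'$ are local parameters, and a non-zero $f_{ab}$ cannot vanish at all the
points. Hence $f$ has multiplicity $\geq m$ at all the points if and only if
$f_{ab}=0$ for $a+b<m$. If $f\neq0$, this forces $\tau\geq pm$.

For $p=2$, the condition is that the multiplicities be at least $\tau-e$. Thus
$\tau\leq2e$. For $\tau=2e$, the sum \eqref{eexp} has only terms with $a+b=e$, and
their coefficients are constants, as claimed.

Let $p$ be odd, and put $D=(p-1)e+1$. By \eqref{edeg}, we may assume that $\omega$
is a non-zero $j$-form whose coefficients are homogeneous of degree $\tau$, so that
its dimension is $2\tau+j$. The conditions say that at each $Q$, the coefficients of
$\omega$ have multiplicity $\geq\tau-D$, and those of $\iota_Q\omega$ have
multiplicity $\geq\tau-D+1$. The first condition gives $\tau\geq p(\tau-D)$, and
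hence $\tau\leq pe+1$. So $2\tau+j\geq2pe+4$ is possible only for $\tau=pe+1$ and
$j\in\{2,3\}$. In that case, $\tau-D=e$, and the first condition is equivalent to
$$\omega=\sum_{a+b=e}Y^aY'^b\omega_{ab},$$
where the $\omega_{ab}$ are $j$-forms with linear coefficients. The second condition
then says that $\iota_Q\omega_{ab}$ vanishes at $Q$, that is, that
$\iota_\xi\omega_{ab}$ vanishes at all the points $Q$. The coefficients of
$\iota_\xi\omega_{ab}$ are quadratic and $p>2$, so this means that
$\iota_\xi\omega_{ab}=0$. By exactness of the Koszul complex, it follows that
$\omega_{ab}=0$ if $j=3$, and that the solutions for $j=2$ are the constant
multiples of $\theta$.
\end{proof}

Now let $G_0=((\Z/p)^3)^N$, and use the subscript $i$ for objects belonging to the
$i$'th factor. Put $u_i=Y_i/Y_i'$. Let $\sigma\in\{0,\infty,1,*\}^N$, where not all
the entries are $*$. For a Laurent polynomial $f$ in $u_1,\dots,u_N$, let
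$w_\sigma(f)$ be the order in $\varepsilon$ of the result of substituting
$$u_i=\varepsilon t_i,\qquad u_i=t_i/\varepsilon,\qquad u_i=1+\varepsilon t_i,\qquad
u_i=t_i$$
for $\sigma_i=0,\infty,1,*$, respectively. Here the $t_i$ are indeterminates. In
other words, $w_\sigma$ is the order of vanishing along the subvariety of
$(\Pj^1)^N$ given by $u_i=\sigma_i$ for $\sigma_i\neq*$. Let $Q_\sigma\in G_0$ be
the point whose coordinates $(x_i,y_i,y_i')$ are
$$(0,0,1),\qquad(0,1,0),\qquad(0,1,1),\qquad(0,0,0)$$
in these four cases. Let $a_\sigma$ be the number of entries of $\sigma$ equal to
$0$ or $\infty$, and let $b_\sigma$ be the number of entries equal to $1$.

\begin{lemma}\label{lface}
Let $f$ be a Laurent polynomial with exponents in $[-B,B]^N$, and let
$g=f\cdot\prod_i(Y_iY_i')^B$. Then
$$\deg_{Q_\sigma}(g\,\theta_1\cdots\theta_N)=
\gamma p\bigl((a_\sigma+2b_\sigma)B-w_\sigma(f)\bigr)
+2(\gamma-1)(a_\sigma+b_\sigma).$$
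\end{lemma}

\begin{proof}
We may assume $f\neq0$. The polynomial $g$ is homogeneous of degree $2B$ in each
pair $Y_i,Y_i'$. For $\sigma_i\neq*$, choose a basis $A_i,A_i'$ of the $k$-span of
$Y_i,Y_i'$ such that $A_i(Q_\sigma)=1$ and $A_i'(Q_\sigma)=0$. Translation by
$sQ_\sigma$ adds $s^p-x_i^{p-1}s$ to $A_i$, and fixes the $A_i'$, as well as the
variables with $\sigma_i=*$. Let $a$ be the total degree of $g$ in the $A_i$. By
homogeneity, a monomial of $g$ is determined by its exponents in the fixed
variables. So there is no cancellation in the coefficient of $s^{pa}$, and
$\pdeg_{Q_\sigma}g=pa$.

The lowest total degree of $g$ in the $A_i'$ is $2B(a_\sigma+b_\sigma)-a$. It is
also $w_\sigma(f)+Ba_\sigma$, because $Y_iY_i'$ vanishes simply at $u_i=0,\infty$,
and does not vanish at $u_i=1$. Hence $a=(a_\sigma+2b_\sigma)B-w_\sigma(f)$. This
completes the proof for $p=2$.

Let $p$ be odd and $\sigma_i\neq*$. Translation by $sQ_\sigma$ adds to $\theta_i$
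the product of $s$ with a non-zero constant form, and fixes
$\iota_{Q_\sigma}\theta_i$. For $\sigma_i=*$, it fixes $\theta_i$, and
$\iota_{Q_\sigma}\theta_i=0$. Therefore $\pdeg_{Q_\sigma}$ takes the value
$pa+a_\sigma+b_\sigma$ on $g\theta_1\cdots\theta_N$, and a smaller value on its
contraction with $Q_\sigma$. Now apply \eqref{edeg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tlaur}]
Choose a list $\varphi_1,\dots,\varphi_N$ of elements of $M^*$, with repetitions
allowed, which has the following properties.
\begin{enumerate}
\item It begins with a basis of $M^*$, and each later member is a combination of
earlier members with coefficients in $\{0,1,-1\}$.
\item For each $j$, it contains $\lambda_j$, and a spanning set of the annihilator
of $\eta_j$.
\end{enumerate}
This is possible, since we may follow the basis by any number of copies of itself.
The map $\varphi:M\to\Z^N$ embeds $k[M]$ into the ring of Laurent polynomials in
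$u_1,\dots,u_N$.

By (1), the lattice $\varphi(M)$ is cut out by linear equations with coefficients in
$\{0,1,-1\}$. Write each equation as a pair of inequalities $\psi\geq0$. To such a
linear form $\psi$, assign the vector $\sigma$ with entries $0,\infty,*$ where
$\psi$ has coefficients $1,-1,0$, respectively. Then $w_\sigma(f)$ is the minimum of
$\psi$ on the exponents of $f$. So $k[M]$ is defined by finitely many conditions
$w_\sigma(f)\geq0$, which we call auxiliary.

For $j\in J$, define $\sigma(j)$ as follows. Put $0$ in one position $i$ with
$\varphi_i=\lambda_j$, put $1$ in all the positions $i$ with
$\varphi_i(\eta_j)\neq0$, and put $*$ elsewhere. We claim that
\begin{equation}\label{ewv}
w_{\sigma(j)}(f)=v_j(f)\qquad\text{for }f\in k[M].
\end{equation}
This is clear if $\eta_j=0$. Let $\eta=\eta_j\neq0$. Our substitution sends
$\chi^\eta$ to
$$1+\varepsilon\sum_i\varphi_i(\eta)t_i+\cdots.$$
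The linear term is non-zero, since $\eta$ is primitive and the list contains a
basis. So a summand $\chi^\mu f_\mu(\chi^\eta)$ of $f$ has order
$\lambda_j(\mu)+\ord_1f_\mu$. This summand involves the variables $t_i$ with
$\varphi_i(\eta)=0$ only through the monomial $\prod t_i^{\varphi_i(\mu)}$. By (2),
these monomials are distinct for distinct cosets of $\Z\eta$. Thus different
summands cannot cancel, which proves \eqref{ewv}.

The monomial pairs confine the exponents of $L(c)$ to a polytope of size $O(|c|)$.
So we can choose $\kappa\geq1$ such that for $B\geq\kappa(|c|+1)$, the images of
these exponents lie in $[-B,B]^N$. We apply Theorem \ref{tint} to
$G_0=((\Z/p)^3)^N$ and $t=Nt_{2B}$, with the following points and bounds. In each of
the $N$ factors, take the $p^2$ points of Lemma \ref{lblock}, with the bound
$d_{2B}$. For each condition $w_\sigma(f)\geq c_\sigma$, auxiliary or of the form
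$w_{\sigma(j)}(f)\geq c_j$, take the point $Q_\sigma$, with the bound
\begin{equation}\label{ebound}
\gamma p\bigl((a_\sigma+2b_\sigma)B-c_\sigma\bigr)+2(\gamma-1)(a_\sigma+b_\sigma).
\end{equation}
In all cases, $a_\sigma\geq1$, so that $1\leq a_\sigma+2b_\sigma\leq2N-1$. Since
$B>|c|$, every bound $d_i$ is an even integer with $0\leq d_i<t$. The numbers
$d_i/2$ and $t$ are affine functions of $(c,B)$ with integer coefficients. So the
element $V$ of Theorem \ref{tint} is an affine function $V(c,B)$.

The classes which satisfy the conditions of the first kind form the tensor product
of $N$ copies of the graded space of Lemma \ref{lblock}. Hence $\cK_{t+1}(d)=0$.
Further, those of dimension $t$ are exactly the classes $g\theta_1\cdots\theta_N$ of
Lemma \ref{lface}. By that lemma and \eqref{ewv}, the remaining conditions say that
$f\in L(c)$. Thus $\cK_t(d)\cong L(c)$.

The remaining terms in the formula of Theorem \ref{tint} are values of $r$ at
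non-negative arguments, so they are polynomials. The term belonging to
$Q_{\sigma(j)}$ depends only on $B$ and $c_j$; call it $\rho_j$. All the other terms
depend only on $B$. For a monomial pair, $a_{\sigma(j)}=1$ and $b_{\sigma(j)}=0$, so
by \eqref{ebound}, the polynomial $\rho_j$ is independent of $j$.
\end{proof}

\section{Counting integer points}\label{s5}

We can now state the main result.

\begin{theorem}\label{tmain}
Let $p$ be a prime, and let
$$P_1,\dots,P_\ell\in\Z[a_1,\dots,a_e,x_1,\dots,x_r].$$
There exist a group $G=(\Z/p)^n$, elements $U,W\in RO(G)$, an affine map
$V:\Z^e\to RO(G)$, and polynomials $q_1,\dots,q_m\in\Z[a,x]$, including
$x_1,\dots,x_r$, with the following property. For all $a\in\Z^e$ and all integers
$b\geq|a|$,
\begin{multline*}
\beta(V(a)+bW)-\beta(V(a)+U+bW)\\
=\#\{x\in\Z^r\mid P_l(a,x)\geq0\text{ for all }l,\;
q_i(a,x)^2\leq b\text{ for all }i\}.
\end{multline*}
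\end{theorem}

An equation is a pair of inequalities, so equations are included. As $b$ grows, the
right hand side increases to the total number of integer solutions, finite or
infinite.

\vspace{3mm}

We first construct a surface. We work over the algebraic closure of $k$, which does
not affect the dimensions of any of our linear systems. Consider the following
vectors $\nu_1,\dots,\nu_8$, regarded as linear forms on $\Z^2$:
$$(1,0),\;(0,1),\;(-1,1),\;(-2,1),\;(-1,0),\;(0,-1),\;(1,-2),\;(1,-1).$$
Cyclically consecutive vectors have determinant $1$, and they define a smooth
projective toric surface of Picard rank $6$. Its boundary curves have
self-intersection $-1$ for $j\in\{1,2,4,7\}$, and $-2$ for the other $j$. For
$j\in\{1,2,4,7\}$, let $\eta_j$ generate the kernel of $\nu_j$, and blow up the
point $\chi^{\eta_j}=1$ of the $j$'th boundary curve. Call the resulting surface
$X$. Let $E_1,E_2,E_4,E_7$ be the exceptional curves, and let
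$\Theta_1,\dots,\Theta_8$ be the strict transforms of the boundary curves. The
$\Theta_j$ form a cycle of $(-2)$-curves, and
$$F=\Theta_1+\dots+\Theta_8$$
is an anticanonical divisor, with $F\cdot\Theta_j=0$ and $F\cdot E_j=1$. The
complement of the twelve curves is the torus. On Laurent polynomials,
$\ord_{\Theta_j}$ is the function $v$ of the pair $(\nu_j,0)$, and $\ord_{E_j}$ is
the function $v$ of the pair $(\nu_j,\eta_j)$. Put
\begin{equation}\label{eD}
D=2\Theta_2+\Theta_3-2E_1+3E_2-E_4.
\end{equation}

\begin{lemma}\label{lsurf}
For all $s,h\in\Z$,
$$\dim H^0(X,\cO(E_7+sD+hF))=\max(0,\;h-4s^2+1).$$
\end{lemma}

\begin{proof}
Let $u,v$ be the coordinates on the torus, and consider the function
$$\pi=uv-u^{-1}+u^{-1}v^{-1}-v^{-1}.$$
The minimum of each $\nu_j$ on its exponents is $-1$. For $j\in\{1,2,4,7\}$, the
minimum is attained at two terms with opposite signs, whose exponents differ by
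$\pm\eta_j$. So $\pi$ has a simple pole along each $\Theta_j$, and no pole along any
$E_j$. Its divisor of zeros is linearly equivalent to $F$ and contains no
$\Theta_j$. Since $F\cdot\Theta_j=0$, it is disjoint from $F$. Thus $\pi$ is a
morphism $X\to\Pj^1$, whose fiber over $\infty$ is $F$. This fiber is reduced and
connected, so the generic fiber is a geometrically connected regular curve of
arithmetic genus $1$.

A direct calculation gives $D\cdot\Theta_j=0$ for all $j$, and
$$D\cdot E_1=2,\qquad D\cdot E_2=-1,\qquad D\cdot E_4=1,\qquad D\cdot E_7=0.$$
Hence $D\cdot F=0$ and $D^2=-8$. We claim that $D\cdot\Theta=0$ for \emph{every}
irreducible curve $\Theta$ with $\Theta\cdot F=0$. We may assume that $\Theta$ is
not one of the $\Theta_j$, and then it is disjoint from all of them. The $\Theta_j$
are numerically independent, since the kernel of their intersection matrix is
spanned by $F$, and $F\cdot E_7=1$. As $X$ has Picard rank $10$, their orthogonal
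complement is rationally spanned by $F$ and $D$. So $\Theta\equiv aF+bD$ with $a,b$
rational. Here $a=\Theta\cdot E_7$ and $a+b=\Theta\cdot E_4$, so $b$ is an integer.
By adjunction, $-8b^2=\Theta^2\geq-2$. Therefore $b=0$, which proves the claim.

Now let $C=E_7+sD+4s^2F$. Then $C^2=-1$ and $C\cdot F=1$, so $\chi(\cO(C))=1$ by the
Riemann--Roch theorem. Also $H^2(X,\cO(C))=0$, because $F$ is nef and
$(K_X-C)\cdot F<0$. Thus $C$ is linearly equivalent to an effective divisor. As
$C\cdot F=1$, this divisor has the form $\Gamma+\Delta$, where $\Gamma$ is a section
of $\pi$, and $\Delta$ is effective and contained in fibers. By adjunction,
$\Gamma^2=-1$, and so
$$-1=C^2=C\cdot\Gamma+C\cdot\Delta=-1+\Delta\cdot\Gamma+C\cdot\Delta.$$
We have $\Delta\cdot\Gamma\geq0$ and, by the claim,
$C\cdot\Delta=E_7\cdot\Delta\geq0$. So both numbers are $0$, and $\Delta^2=0$. Since
$\Delta\cdot F=F^2=0$, the Hodge index theorem shows that $\Delta$ is numerically a
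multiple of $F$. The multiple is $\Delta\cdot\Gamma=0$, and hence $\Delta=0$.

A line bundle of degree $1$ on the generic fiber has a one-dimensional space of
sections, so $\pi_*\cO(\Gamma)$ is a line bundle on $\Pj^1$. It is trivial, because
the irreducible curve $\Gamma$ of negative self-intersection has
$\dim H^0(X,\cO(\Gamma))=1$. Therefore
$$H^0(X,\cO(C+iF))=H^0(\Pj^1,\cO(i))$$
for all $i$, and we take $i=h-4s^2$.
\end{proof}

For $s\in\Z^m$, write $s^2=(s_1^2,\dots,s_m^2)$. The essential case of Theorem
\ref{tmain} is the following.

\begin{proposition}\label{pquad}
Let $\Lambda_1,\dots,\Lambda_\ell$ be integral linear forms on $\Z^m\times\Z^m$,
where $\ell\geq0$. There exist $G=(\Z/p)^n$, elements $U,W\in RO(G)$, and an affine
map $V:\Z^\ell\to RO(G)$ such that for $c\in\Z^\ell$ and $b\geq0$ with
$|c|\leq b+1$,
\begin{multline*}
\beta(V(c)+bW)-\beta(V(c)+U+bW)\\
=\#\{s\in\Z^m\mid\Lambda_l(s,s^2)\geq c_l\text{ for all }l,\;
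s_i^2\leq b\text{ for all }i\}.
\end{multline*}
\end{proposition}

\begin{proof}
Write \eqref{eD} as $D=\sum A_j\Theta_j+\sum A_j'E_j$. Let $M$ be the lattice with
coordinates
$$\mu_i\in\Z^2,\qquad s_i,h_i,\epsilon_i,\epsilon_i'\in\Z\quad(i=1,\dots,m),\qquad
w,w'\in\Z.$$
We define a system on $M$, together with two vectors of bounds $c^+$ and $c^-$. The
monomial pairs correspond to the following inequalities, where an equation is read
as two opposite inequalities:
\begin{gather}
0\leq\epsilon_i,\epsilon_i'\leq1,\qquad0\leq h_i\leq b,\qquad-b\leq s_i\leq b,\qquad
\Lambda_l(s,h)\geq c_l,\label{eineq}\\
w'=1,\qquad2\sum_i(\epsilon_i+\epsilon_i')-4w+w'=\pm1,\label{epar}\\
\nu_j(\mu_i)+A_js_i+4h_i-\epsilon_i-\epsilon_i'\geq0\qquad(j=1,\dots,8).
\label{etheta}
\end{gather}
The only difference between $c^+$ and $c^-$ is the sign in \eqref{epar}. These
inequalities define a bounded polytope, since the $\nu_j$ span $\R^2$ positively.
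For each $i$ and each $j\in\{1,2,4,7\}$, we also take the binomial pair consisting
of the linear form $\nu_j(\mu_i)+A_j's_i$, and the vector $\eta_j$ placed in the
$i$'th copy of $\Z^2$. Its bound is $-1$ for $j=7$, and $0$ otherwise.

The vectors of the binomial pairs involve only the $\mu_i$. So $L(c^\pm)$ is a
direct sum indexed by the values of the other coordinates, subject to \eqref{eineq}
and \eqref{epar}. The equations \eqref{epar} determine $w$ and $w'$, and say that
$\sum(\epsilon_i+\epsilon_i')$ is even for $c^+$, and odd for $c^-$. By
\eqref{etheta} and the binomial conditions, the summand indexed by
$(s,h,\epsilon,\epsilon')$ is, after extension of scalars,
$$\bigotimes_{i=1}^mH^0\bigl(X,\cO(E_7+s_iD+(4h_i-\epsilon_i-\epsilon_i')F)\bigr).$$
By Lemma \ref{lsurf}, we conclude that
$$\dim L(c^+)-\dim L(c^-)=\sum_{s,h}\;\prod_{i=1}^m\phi(h_i-s_i^2).$$
Here the sum is over the $(s,h)$ allowed by \eqref{eineq}, and
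$$\phi(z)=\max(0,4z+1)-2\max(0,4z)+\max(0,4z-1).$$
For an integer $z$, the value $\phi(z)$ is $1$ if $z=0$, and $0$ otherwise. So the
difference of dimensions is the number of solutions in the statement.

The vectors $c^\pm$ are affine functions of $(c,b)$, their difference is constant,
and $|c^\pm|\leq b+1$. Apply Theorem \ref{tlaur} with $B=\kappa(b+2)$. The two
resulting elements of $RO(G)$ have the form $V(c)+bW$ and $V(c)+U+bW$. It remains to
compare the polynomial terms. The vectors $c^+$ and $c^-$ differ only at the two
monomial pairs which come from the second equation \eqref{epar}. There, the bounds
are $(1,-1)$ for $c^+$, and $(-1,1)$ for $c^-$. All monomial pairs have the same
polynomial $\rho_j$, so the polynomial terms cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
Choose a list $q_1,\dots,q_m$ of polynomials which begins with
$1,a_1,\dots,a_e,x_1,\dots,x_r$, contains all the $P_l$, and in which each later
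member is the sum, difference or product of two earlier ones. Arrange that a product
$q_i=q_jq_{j'}$ is always preceded by $q_{j''}=q_j+q_{j'}$. It is then determined by
the equation
$$2q_i=q_{j''}^2-q_j^2-q_{j'}^2.$$
For fixed $a$, the map $x\mapsto(q_i(a,x))_i$ is therefore a bijection from $\Z^r$
to the set of $s\in\Z^m$ which satisfy certain equations, linear in $(s,s^2)$. The
right hand side of each equation is $0$, $1$, or a coordinate of $a$. An inequality
$P_l\geq0$ becomes an inequality $s_i\geq0$. Now apply Proposition \ref{pquad}. Its
vector $c$ is an affine function of $a$, and $|c|\leq b+1$ when $b\geq|a|$.
\end{proof}

\section{The complexity of the coefficients}\label{s6}

For fixed $G$, an element of $RO(G)$ is given to an algorithm as the list of the
multiplicities of the irreducible representations, written in binary.

\begin{theorem}\label{thard}
For every prime $p$, there exists $n_0$ such that the following statements hold for
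each group $G=(\Z/p)^n$ with $n\geq n_0$.

1. The function $\beta:RO(G)\to\Z$ is $\#P$-hard.

2. There exist $U,W\in RO(G)$ such that no algorithm decides, given $V\in RO(G)$,
whether
$$\beta(V+bW)=\beta(V+U+bW)\quad\text{for all }b\geq0.$$
\end{theorem}

\begin{proof}
The fixed points of $H$ under a subgroup $A$ form the corresponding
Eilenberg--Mac Lane spectrum for $G/A$. So $\beta$ is unchanged when a virtual
representation is pulled back along a surjection of groups. It suffices, therefore,
to prove each statement for one value of $n$.

For 2., use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{mat}. It
provides a polynomial $P(a,x)$ with one parameter $a$, such that no algorithm
decides, given $a\geq0$, whether $P(a,x)=0$ has an integer solution. Apply Theorem
\ref{tmain} to $P$ and $-P$. The displayed identity holds for the element $V(a)+aW$
if and only if there is no solution.

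For 1., recall that counting the perfect matchings of a bipartite graph is
$\#P$-hard \cite{val}. Number the vertices, and give the edge $\{i,j\}$ the weight
$R^i+R^j$, where $R\geq2$ exceeds the number of edges. The perfect matchings are
then the sets of edges of total weight $\sum_iR^i$. So it suffices to solve the
following problem: given positive integers $w_1,\dots,w_m$ and $w$, with
$w<S=1+\sum w_i$, count the subsets $I\subseteq\{1,\dots,m\}$ with
$\sum_{i\in I}w_i=w$.

Let $N_i$ be the least power of the $i$'th prime which is at least $4mS$. Of any two
consecutive integers, one is prime to $N_i$. So we can choose a positive integer
$r_i$, prime to $N_i$, with $|r_i-N_iw_i/S|\leq1$. Put
$$K=\prod_iN_i,\qquad u_I=\sum_{i\in I}r_iK/N_i,\qquad u=u_{\{1,\dots,m\}}.$$
Then $u$ is a unit modulo each $N_i$, and $u_I$ is congruent modulo $N_i$ to $u$ or
to $0$, according as $i\in I$ or not. Hence the solutions of $x(x-u)\equiv0$ modulo
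$K$ are the $2^m$ distinct residues $u_I$. Further,
$$\Bigl|\frac{u_I}{K}-\frac1S\sum_{i\in I}w_i\Bigr|\leq\frac1{4S},$$
and in particular $0\leq u_I<K$. It follows that the subsets to be counted
correspond bijectively to the integer solutions $(x,y)$ of
\begin{equation}\label{ema}
x(x-u)=Ky,\qquad-K\leq4Sx-4wK\leq K.
\end{equation}
Indeed, the inequalities force $0<x<K$, so that $x=u_I$ for some $I$. They hold for
$x=u_I$ if and only if $\sum_{i\in I}w_i=w$.

Now \eqref{ema} is one fixed system with parameters $a=(u,K,S,w)$, which can be
computed from the input in polynomial time. Apply Theorem \ref{tmain} to it. Every
solution has $|x|,|y|\leq|a|$. So at every solution, all the $q_i^2$ are bounded by
a fixed polynomial in $|a|$. Take for $b$ the larger of this bound and $|a|$. Then
$b$ has polynomially many digits, and the desired count is the difference of two
values of $\beta$.
\end{proof}

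\section{Example: the theta function}\label{s7}

Take $m=1$ and $\ell=0$ in Proposition \ref{pquad}. We obtain a group $G=(\Z/p)^n$
and elements $U,V,W\in RO(G)$ such that
$$\beta(V+bW)-\beta(V+U+bW)=1+2\lfloor\sqrt b\rfloor\qquad\text{for all }b\geq0.$$
In terms of generating series, this reads
\begin{equation}\label{ejacobi}
\sum_{b\geq0}\beta(V+bW)z^b-\sum_{b\geq0}\beta(V+U+bW)z^b
=\frac1{1-z}\sum_{s\in\Z}z^{s^2}.
\end{equation}
Thus Jacobi's theta function occurs in the cohomology of a point. By contrast, the
formula of \cite{hol} for actual representations has only binomial coefficients as
its ingredients.

\begin{corollary}\label{cray}
For every prime $p$ and all sufficiently large $n$, there exist
$V,W\in RO((\Z/p)^n)$ such that the series $\sum_{b\geq0}\beta(V+bW)z^b$ has the unit
circle as a natural boundary. In particular, it is not rational, not algebraic, and
not a solution of a non-trivial linear differential equation with polynomial
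coefficients.
\end{corollary}

\begin{proof}
The right hand side of \eqref{ejacobi} is not rational, because the set of squares
is not eventually periodic. So one of the two series on the left is not rational.
Its coefficients are integers, and by Theorem \ref{tlaur} they grow at most
polynomially, since $\dim L(c)$ is bounded by the number of lattice points in a
polytope of size $O(|c|)$. The P\'olya--Carlson theorem \cite{carl} now gives the
natural boundary. Larger $n$ are handled by pulling back, as in the proof of Theorem
\ref{thard}.
\end{proof}

\vspace{3mm}
\noindent
{\bf Remark:} The ranks produced by our constructions are large, and no attempt has
been made to reduce them. For $p=2$ and $n\leq2$, the explicit formulas of \cite{hol}
can be evaluated in polynomial time. We do not know the smallest $n$ for which either
statement of Theorem \ref{thard} holds.

\end{document}
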